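\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[A short proof of the Gross--Pavanelli theorem]
{The Brauer group $(\ZZ/8\ZZ)^2$ from the smooth fibres:\\
a short proof of the Gross--Pavanelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Brauer group of a smooth Calabi-Yau threefold $X$ with $b_1(X)=0$ is
the torsion subgroup of $H^3(X,\ZZ)$, so it is dual to the torsion
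subgroup of $H_2(X,\ZZ)\cong H^4(X,\ZZ)$. Gross and Pavanelli
(\cite{GPav}, Theorem 1.4) determined this group for a threefold $X$
fibred in abelian surfaces, constructed by Gross and Popescu in
\cite{GP}. It is $G=(\ZZ/8\ZZ)^2$, and the torsion classes are the
differences of $64$ sections permuted by $G$. Bak \cite{Bak} and Schnell
\cite{Sch} later showed that $X$ and $X/G$ are derived equivalent, from
which Addington \cite{Add} obtained $|\Br(X)|=64\,|\Br(X/G)|$. By itself
this only bounds the order of $\Br(X)$ from below, and the original proof
of the full theorem is the only one we know of.

That proof runs the Leray spectral sequence over all of $\PP^1$, so it
needs to know the singular fibres. These are found using a N\'eron model,
a Chern class count, secant varieties of elliptic curves, the modular
curve $X(8)$ and a computer calculation. The spectral sequence is then
controlled by local monodromy, Poincar\'e-Verdier duality and Deligne's
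theorem of the fixed part.

This note gives a proof which starts from the same construction in
\cite{GP} and uses none of these tools. We delete the singular fibres,
about which we need to know only that they are irreducible. Irreducibility
implies that the differences of sections come from the torus bundle which
remains. Since $X$ is simply connected, it also implies that the first
homology of a smooth fibre has no non-zero monodromy invariant linear
form, with any coefficients. Applied modulo $2$, this last fact shows that
the map from $G$ to differences of sections is a homomorphism. Applied
over $\RR$, it shows that the map is injective.

Several ideas are kept from \cite{GPav}, and are proved again here: the
irreducibility of the fibres, the reduction to exceptional curves, the
count of invariant $2$-forms modulo $2$, and the use of the unipotent
action of translations. What is new is that the torus bundle suffices for
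the whole calculation.

\section{The example}

We work over $\CC$, and (co)homology is integral unless stated otherwise.
The Heisenberg group $\HH_8$ is generated by the substitutions
$\sigma(x_i)=x_{i-1}$ and $\tau(x_i)=\xi^{-i}x_i$ in the coordinates of
$\PP^7$, where $i\in\ZZ/8\ZZ$ and $\xi$ is a primitive eighth root of
unity. It acts on $\PP^7$ through
\[
G=\HH_8/Z(\HH_8)\cong(\ZZ/8\ZZ)^2.
\]
For $y=(y_1:y_2:y_3)\in\PP^2$, let $V=V_{8,y}\subseteq\PP^7$ be cut out
by $f,\sigma(f),\sigma^2(f),\sigma^3(f)$, where
\[
f=y_1y_3(x_0^2+x_4^2)-y_2^2(x_1x_7+x_3x_5)+(y_1^2+y_3^2)x_2x_6.
\]
The following is all that we quote about $V$. It is contained in
\cite{GP}, \S 6 (see Theorems 6.5, 6.7, 6.9 and Remark 6.10 there).

\begin{theorem}[Gross--Popescu]
\label{review}
For general $y$ the following hold.
\begin{enumerate}
\item $V$ is a three-dimensional complete intersection. Its singular locus
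is one $G$-orbit, consisting of $64$ ordinary double points.
\item $V$ has a projective small resolution $\mu:X=V^1_{8,y}\to V$
carrying a fibration $\pi:X\to\PP^1$. The general fibre is embedded by
$\mu$ as a $G$-invariant $(1,8)$-polarized abelian surface, on which $G$
acts as the group of translations by the kernel of the polarization.
\item $b_2(X)=2$, and the exceptional curves of $\mu$ are sections of
$\pi$.
\end{enumerate}
\end{theorem}

Fix such a $y$. The map $(\mu,\pi):X\to V\times\PP^1$ is injective by (3),
so $X$ is the normalization of its image. By (2) the image is preserved by
$G$, acting on the first factor. Hence $G$ acts on $X$ over $\PP^1$.
Choose any exceptional curve $e$. The exceptional curves are then the
$ge$ for $g\in G$. We put
\[
c(g)=[ge]-[e]\in H_2(X)\cong H^4(X),
\]
and write $N$ for the subgroup generated by the classes $c(g)$.

\begin{lemma}
\label{irreducible}
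Each fibre of $\pi$ has a single component, of multiplicity one.
\end{lemma}

\begin{proof}
Let $A$ be a general fibre and $H$ the pull-back of a hyperplane. We have
$A\cdot e=1$, $A|_A=0$ and $H|_A\ne0$. As $b_2(X)=2$, the kernel of
$H^2(X,\QQ)\to H^2(A,\QQ)$ is therefore spanned by $[A]$. A component $D$
of any other fibre is disjoint from $A$, so $[D]=(D\cdot e)[A]$ in
$H^2(X,\QQ)$. The integer $D\cdot e$ is positive, because $D$ and $A$ both
have positive degree with respect to an ample class. The whole fibre has
intersection number $1$ with $e$, so it equals $D$.
\end{proof}

Remove $r\ge1$ points from $\PP^1$, so that every fibre over the
complement $B$ is smooth and as in Theorem \ref{review}, (2). Let $A$ be
the fibre over a base point of $B$, and set
\[
U=\pi^{-1}(B),\qquad \Gamma=\pi_1(B),\qquad \Lambda=H_1(A),\qquad
\Lambda_\RR=\Lambda\otimes\RR.
\]
With its origin on $e$, each fibre $A_b$ of $U\to B$ is canonically
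$H_1(A_b,\RR)/H_1(A_b,\ZZ)$. Thus $U\to B$ is the bundle with fibre
$A=\Lambda_\RR/\Lambda$ associated to the monodromy action of $\Gamma$ on
$\Lambda$. The sections $ge$ are $8$-torsion, hence locally constant. So
$g\mapsto ge\cap A$ identifies $G$ with a subgroup of $A$ which $\Gamma$
fixes pointwise. The polarization is a $\Gamma$-invariant alternating form
$\omega:\bigwedge^2\Lambda\to\ZZ$, non-degenerate over $\RR$. A subscript
$\Gamma$ will denote coinvariants.

\begin{proposition}
\label{reduction}
\leavevmode
\begin{enumerate}
\item $X$ is simply connected and $H_2(X)\cong\ZZ^2\oplus N$.
\item $N$ is contained in the image of $H_2(U)\to H_2(X)$.
\item $\Lambda_\Gamma=0$. That is, every $\Gamma$-invariant homomorphism
from $\Lambda$ to an abelian group is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use the Lefschetz hyperplane theorem, as Schnell does for simple
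connectivity in \cite{Sch}. It says that if $W$ is a projective variety of
dimension $k$ and a hyperplane $P$ contains its singular points, then
$\pi_i(W,W\cap P)=0$ for $i<k$ (\cite{Mil}, Theorem 7.4). Cut $\PP^7$
successively by four general linear combinations of the equations of $V$,
obtaining $\PP^7=V_0\supset\cdots\supset V_4=V$. By Bertini's theorem each
$V_j$ is smooth away from $V$. So the theorem applies, in the quadratic
Veronese embedding, to each pair $(V_j,V_{j+1})$, with $k=7-j\ge4$. Hence
$(\PP^7,V)$ is $3$-connected, which gives $\pi_1(V)=1$ and
$H_2(V)\cong\ZZ$.

Now $V$ is obtained from $X$ by collapsing each sphere $ge$ to a point,
which up to homotopy is the same as attaching a $3$-cell along it.
Therefore $\pi_1(X)=1$ and $H_2(X)/L\cong\ZZ$, where $L$ is generated by
the classes $[ge]$. Intersection with $A$ vanishes on $N$ and takes the
value $1$ on $[e]$, so $L=\ZZ[e]\oplus N$. This proves (1).

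(2) Consider the exact sequence
\[
H_2(U)\longrightarrow H_2(X)\longrightarrow H_2(X,U)
\stackrel{\partial}{\longrightarrow}H_1(U)\longrightarrow H_1(X)=0.
\]
By Lefschetz duality and Lemma \ref{irreducible},
$H_2(X,U)\cong H^4(X\setminus U)\cong\ZZ^r$, the coordinates being the
intersection numbers with the $r$ deleted fibres. These numbers vanish on
$N$, which proves (2).

(3) Small discs in $e$, centred at the points where $e$ meets the deleted
fibres, form a basis of $H_2(X,U)$. Since $\partial$ is onto, $H_1(U)$ is
generated by loops in $e\cap U$. But the section $e$ gives
$\pi_1(U)=\Lambda\rtimes\Gamma$, and abelianizing gives
$H_1(U)=\Lambda_\Gamma\oplus H_1(e\cap U)$. So $\Lambda_\Gamma=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Gross--Pavanelli]
\label{main}
The threefold $X=V^1_{8,y}$ is simply connected. For any exceptional
curve $e$, the map $c:g\mapsto[ge]-[e]$ is an isomorphism from $G$ onto
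the torsion subgroup of $H^4(X,\ZZ)$, and
\[
H^4(X,\ZZ)\cong\ZZ^2\oplus G.
\]
In particular $\Br(X)\cong(\ZZ/8\ZZ)^2$.
\end{theorem}

\begin{proof}
The image of $c$ generates $N$. By Proposition \ref{reduction}, (1), it is
therefore enough to show that $c$ is an injective homomorphism.

\medskip

\emph{The map $c$ is a homomorphism.} We first check that
\[
M=H_2(A)_\Gamma=\Bigl({\bigwedge}^2\Lambda\Bigr)_\Gamma
\]
has no $2$-torsion; this is the count modulo $2$ from \cite{GPav}. A
homomorphism $M\to\ZZ/2\ZZ$ is an invariant alternating form $\beta$ on
$\Lambda/2\Lambda\cong A[2]$, the group of $2$-torsion points of $A$. Each
$k\in G[2]$ is fixed by $\Gamma$, so the linear form $\beta(k,\cdot)$ is
invariant, and it vanishes by Proposition \ref{reduction}, (3). Thus
$\beta$ comes from $A[2]/G[2]\cong(\ZZ/2\ZZ)^2$, which carries just one
non-zero alternating form. Hence $|M/2M|\le2$. On the other hand, $M$ is
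finitely generated and $\omega:M\to\ZZ$ is non-zero. So $M$ is the direct
sum of $\ZZ$ and a finite group of odd order.

Since $B$ has the homotopy type of a graph, the bundle $U\to B$ has a
natural exact sequence
\[
0\longrightarrow M\longrightarrow H_2(U)\longrightarrow H_1(B,\Lambda)
\longrightarrow0,
\]
where $\Lambda$ is viewed as a local system. (This is the Serre spectral
sequence, which here has only two columns.) Translations act trivially on
the homology of each fibre, so $G$ acts trivially on the two outer terms.
For $z\in H_2(U)$ and $g\in G$, the class $m=gz-z$ therefore lies in $M$
and satisfies $gm=m$. It follows that $8m=g^8z-z=0$, and so $m=0$. Thus
$G$ acts trivially on $H_2(U)$, and hence on $N$ by Proposition
\ref{reduction}, (2). Consequently
\[
c(gh)=c(g)+g\,c(h)=c(g)+c(h).
\]

\medskip

\emph{The map $c$ is injective.} Suppose that $c(g)=0$ for some $g\ne1$,
and let $a\ne0$ be the point $ge\cap A$. We will lift $a$ to an invariant
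vector of $\Lambda_\RR$, by slicing with $A$ a $3$-chain bounded by
$ge-e$. (Studying a section through the monodromy of its lifts is
standard; compare \cite{Voi}, \S 2.)

Let $S=(e\cup ge)\cap U$. This is a closed submanifold of $U$ of real
codimension $4$, with two components, and it meets $A$ transversally in
$\{0,a\}$. The Gysin sequences give a commutative diagram with exact top
row
\[
\begin{CD}
H^3(U\setminus S)@>{\res}>>H^0(S)@>>>H^4(U)\\
@VVV @VV{\cong}V @.\\
H^3(A\setminus\{0,a\})@>{\res}>>H^0(\{0,a\}). @.
\end{CD}
\]
The element of $H^0(S)$ equal to $1$ on $ge$ and $-1$ on $e$ maps to
$c(g)|_U=0$, so it is $\res(\eta)$ for some $\eta\in H^3(U\setminus S)$.
As $U\setminus S\to B$ is a bundle with fibre $A\setminus\{0,a\}$, the
restriction of $\eta$ to this fibre is $\Gamma$-invariant. Lefschetz
duality
\[
H^3(A\setminus\{0,a\})\cong H_1(A,\{0,a\})
\]
commutes with $\Gamma$, which preserves the orientation of $A$, and it
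turns $\res$ into the boundary map up to sign. So there is a
$\Gamma$-invariant class $p\in H_1(A,\{0,a\})$ with $\partial p=[a]-[0]$.

Lifting a path in $A$ to $\Lambda_\RR$ and taking the difference of its
endpoints defines a $\Gamma$-equivariant homomorphism
$H_1(A,\{0,a\})\to\Lambda_\RR$. The image $v$ of $p$ is invariant and
reduces to $a$ modulo $\Lambda$, so $v\ne0$. Then
$\omega(v,\cdot):\Lambda\to\RR$ is a non-zero invariant homomorphism,
contradicting Proposition \ref{reduction}, (3).
\end{proof}

\begin{remark}
The complete intersection $V$ supplied simple connectivity and the fact
that the classes $c(g)$ generate all the torsion. The rest of the argument
is general. Let $X\to\PP^1$ be an abelian surface fibration on a smooth
projective threefold with $H_1(X,\ZZ)=0$, with irreducible fibres and a
section $e$. Suppose that $(\ZZ/n\ZZ)^2$ acts faithfully on $X$ over
$\PP^1$, by translations on the general fibre. Parts (2) and (3) of
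Proposition \ref{reduction} hold with the same proofs, and the count
modulo $2$ works modulo each prime dividing $n$. So $g\mapsto[ge]-[e]$
embeds $(\ZZ/n\ZZ)^2$ in $H^4(X,\ZZ)$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Add} N. Addington, \emph{The Brauer group is not a derived
invariant}, in: Brauer groups and obstruction problems, Progr. Math. 320,
Birkh\"auser, 2017; arXiv:1306.6538.

\bibitem{Bak} A. Bak, \emph{The spectral construction for a
$(1,8)$-polarized family of abelian varieties}, preprint, 2009.

\bibitem{GPav} M. Gross and S. Pavanelli, \emph{A Calabi-Yau threefold
with Brauer group $(\ZZ/8\ZZ)^2$}, Proc. Amer. Math. Soc. \textbf{136}
(2008), 1--9; arXiv:math/0512182.

\bibitem{GP} M. Gross and S. Popescu, \emph{Calabi-Yau threefolds and
moduli of abelian surfaces I}, Compositio Math. \textbf{127} (2001),
169--228.

\bibitem{Mil} J. Milnor, \emph{Morse theory}, Annals of Mathematics
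Studies 51, Princeton University Press, 1963.

\bibitem{Sch} C. Schnell, \emph{The fundamental group is not a derived
invariant}, in: Derived categories in algebraic geometry, EMS Ser. Congr.
Rep., 2012; arXiv:1112.3586.

\bibitem{Voi} C. Voisin, \emph{Torsion points of sections of Lagrangian
torus fibrations and the Chow ring of hyper-K\"ahler manifolds},
arXiv:1603.04320.

\end{thebibliography}

\end{document}
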